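\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Aa}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\bD}{\mathbf D}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\FLD}{\mathrm{FLD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SH}{\mathrm{SH}^{S^1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

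\title{Little disks and $\PP^1$-loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lift the operad of framed little disks to an operad of motivic spectra over $\ZZ$, and prove that the lift acts on the suspension spectrum of every $\PP^1$-loop space, over any noetherian base of finite dimension. The same holds for little $2d$-disks and $d$-fold $\PP^1$-loop spaces. The construction uses only Zariski excision and $\Aa^1$-invariance. In de Rham cohomology the lift of framed little $2$-disks is canonically formal. Consequently the de Rham chains of a $\PP^1$-loop space in characteristic zero form a homotopy Batalin--Vilkovisky algebra over the ground field, with no choice of associator.
\end{abstract}

\tableofcontents

\section{Introduction}

The little disks operad was invented in order to act on double loop spaces \cite{BV,May}. Its spaces of operations have the homotopy types of algebraic varieties, and Kontsevich \cite{Kon} proposed that the operad itself should be of motivic origin. Vaintrob \cite{V1,V2} realized the framed operad $\FLD$ in logarithmic geometry, and deduced from Hodge theory a formality isomorphism which is canonical and rational in de Rham cohomology.

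Algebraic geometry has its own double loop spaces, namely the $\PP^1$-loop spaces $\Omega_{\PP^1}X$ of Morel and Voevodsky \cite{MV}. It is natural to ask whether they are algebras over a motivic little disks operad. In the most literal sense the answer is no, because the composition maps of $\FLD$ do not exist in the unstable motivic homotopy category (Proposition \ref{prop:nogo}). In this paper we show that this is the only obstacle. After inverting the simplicial circle, the operad exists over $\ZZ$ and acts coherently on $\Omega_{\PP^1}X$ for every pointed motivic space $X$. Nothing is assumed about the characteristic of the base, about resolution of singularities, or about the connectivity of $X$.

\subsection{Relation to previous work}

Arithmetic structures on the little disks operads are known in several forms. Galois actions on completed operads appear in \cite{Hor,BdBH}, and mixed Hodge structures in \cite{CH}. Logarithmic models were given by Vaintrob for $\FLD$, by Dupont, Panzer and Pym \cite{DPP} for the unframed operad, and by Lindstr\"om \cite{Lin} in higher even dimensions. To our knowledge, none of these models has been shown to act on motivic loop spaces. That action is the main new result here.

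On the side of loop spaces, Cazanave \cite{Caz} studied the addition of pointed rational functions. Igieobo, McKean, Sanchez, Taylor and Wickelgren \cite{IMSTW} attached an operation on $[\PP^1,\PP^1]$ to each configuration of rational points of the line, and showed that it depends on the configuration. Our theorem assembles operations of this kind into an operad action. Infinite $\PP^1$-loop spaces are described by Voevodsky's framed correspondences \cite{GP,EHKSY}, which also suggested our use of maps with finite support.

The other ingredients have the following sources. Partially defined operads and algebras go back to Kriz and May \cite{KM}, and factorization spaces to Beilinson and Drinfeld \cite{BD}. Punctured tubular neighborhoods in stable motivic homotopy theory are due to Levine \cite{Lev} and to Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO}; we need only a very elementary case, which we prove from scratch. The formality argument in Section \ref{sec:dR} is that of Beilinson and Vaintrob \cite{V2}, transported to our model.

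\subsection{Idea of proof and structure of paper}

A framed little disk is a homothety $z\mapsto a+bz$. Homotheties can be composed algebraically, but after composing two configurations some centers may collide. Topologists prevent this by asking that $b$ be small. We replace ``small'' by the following observation. Let $W\subset Z\times\Aa^1$ be a Zariski open neighborhood of $Z\times0$, and let $W^\times$ be its part where $b\ne0$. Then in a stable category the pullback of
\[
W^\times\longrightarrow W\longleftarrow Z\times 0
\]
does not depend on $W$, so it is $Z\times\Gm$. It also maps to $W^\times$. Taking for $W$ the locus where nothing collides, we obtain a composition map defined on all of $Z\times\Gm$. Doing this for all inner edges of a tree at once gives all the coherences.

The same procedure applies to any space of objects which have finite support in affine space and can be superposed when their supports are disjoint. The second step is to show that an arbitrary $\PP^1$-loop space has such a model.

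Section \ref{sec:partial} sets up the partially defined compositions, and Section \ref{sec:operad} turns them into an operad. Section \ref{sec:loops} treats loop spaces. Section \ref{sec:real} identifies the Betti realization with the classical operad and proves formality. Section \ref{sec:appl} contains applications and open questions. One categorical lemma is postponed to the Appendix.

\subsection{The main theorems}

Fix $d\ge1$ and a noetherian scheme $S$ of finite dimension. Let $\SH(S)$ be the $\infty$-category of motivic $S^1$-spectra. Put
\[
C_n=\Conf_n(\Aa^d)\times\Gm^n .
\]
We regard $C_n$ as the scheme of $n$-tuples of homotheties $g_j(z)=a_j+b_jz$ with distinct centers $a_j$. Let $\FLD_d(n)\subset C_n(\CC)$ consist of the tuples which send the closed unit ball of $\CC^d$ to $n$ disjoint balls inside it. This inclusion is a homotopy equivalence. The spaces $\FLD_d(n)$ form an operad, and $\FLD_1=\FLD$.

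As in \cite{V2}, an identity operation is not part of the structure of an operad. We do allow operations of arity zero.

Let $T^d=\Aa^d/(\Aa^d\smallsetminus0)\simeq(\PP^1)^{\wedge d}$, and write $\Omega^d_{\PP^1}X=\underline{\Map}_*(T^d,X)$. A point of $C_n$ determines a collapse map
\[
T^d\simeq\PP^d/\PP^{d-1}\longrightarrow\PP^d/(\PP^d\smallsetminus\{a_1,\dots,a_n\})\cong T^d\vee\dots\vee T^d ,
\]
where $g_j^{-1}$ is used as the coordinate at $a_j$. In families this gives maps
\[
\mu_n\colon C_n\times(\Omega^d_{\PP^1}X)^n\longrightarrow\Omega^d_{\PP^1}X .
\]

\begin{thm}\label{thm:main}
There is an operad $\bD_d$ in $\SH(\ZZ)$ with the following properties.
\begin{enumerate}
\item $\bD_d(n)\simeq\Sigma^\infty_+C_n$, equivariantly for the symmetric group.
\item The Betti realization of $\bD_d$ is equivalent to $\Sigma^\infty_+\FLD_d$ as an operad in spectra.
\item For every pointed motivic space $X$ over $S$, the spectrum $\Sigma^\infty_+\Omega^d_{\PP^1}X$ is an algebra over the pullback of $\bD_d$ to $\SH(S)$, functorially in $X$. Its $n$-ary structure map is $\Sigma^\infty_+\mu_n$.
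\end{enumerate}
\end{thm}

In particular the identity homothety acts as the identity. Part (3) is a case of a statement about factorization spaces, which are defined in Section \ref{sec:fact}.

\begin{thm}\label{thm:fact}
For every factorization space $\Phi$ on $\Aa^d_S$, the spectrum $\Sigma^\infty_+\Phi$ is a $\bD_d$-algebra, functorially in $\Phi$.
\end{thm}

Write $\BV=H_*(\FLD,\QQ)$, which is the Batalin--Vilkovisky operad by \cite{Get}.

\begin{thm}\label{thm:dR}
Let $k$ be a field of characteristic zero. The de Rham realization of $\bD_1$ over $k$ is canonically equivalent to $\BV\otimes k$. Hence, for every pointed motivic space $X$ over $k$, the de Rham chain complex $C^{dR}_*(\Omega_{\PP^1}X)$ is canonically and functorially a homotopy $\BV$-algebra over $k$.
\end{thm}

\section{Partially defined compositions}\label{sec:partial}

\subsection{Motives}

Let $\Sm_S$ be the category of smooth separated $S$-schemes of finite type. Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category. A \emph{motive functor} is a symmetric monoidal functor $M\colon\Sm_S\to\cC$ such that
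\begin{itemize}
\item $M(\emptyset)=0$, and $M$ sends the square formed by open subschemes $U\cap V$, $U$, $V$, $U\cup V$ to a pushout;
\item $M(\Aa^1_S)\to M(S)$ is an equivalence.
\end{itemize}
We extend $M$ by colimits to presheaves of spaces, and so to simplicial presheaves. The extension is again symmetric monoidal. The main example is $\Sigma^\infty_+\colon\Sm_S\to\SH(S)$. All our constructions work for any motive functor, and commute with symmetric monoidal colimit-preserving functors of $\cC$.

\subsection{Factorization spaces}\label{sec:fact}

A \emph{support} over $Y\in\Sm_S$ is a closed subset of $\PP^d_Y$ contained in $\Aa^d_Y$. Equivalently, it is a closed subset of $\Aa^d_Y$ which is finite over $Y$. Supports are pulled back by taking preimages. We write $0$ for the zero section. Two facts will be used, both consequences of properness.
\begin{itemize}
\item If $\Sigma$ is a support and $g(z)=a+bz$ with $a\in\mathcal O(Y)^d$ and $b\in\mathcal O(Y)$, then $g(\Sigma)$ is a support, and its formation commutes with pullback. Here $b$ need not be invertible.
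\item The set of points of $Y$ over which two supports are disjoint is open, and its formation commutes with pullback.
\end{itemize}

\begin{defi}
A \emph{factorization space} is a simplicial presheaf $\Phi$ on $\Sm_S$ with the following structure on the simplices of each $\Phi(Y)$.
\begin{enumerate}
\item Each simplex $x$ has a support $|x|$ over $Y$. It commutes with pullback in $Y$, and simplicial operators do not enlarge it.
\item The group of homotheties $z\mapsto a+bz$ with $b\in\mathcal O(Y)^\times$ acts, and $|gx|=g|x|$.
\item For simplices $x,x'$ of the same dimension with disjoint supports there is a simplex $x\sqcup x'$ with support $|x|\cup|x'|$. This operation is commutative, associative and equivariant for homotheties. It has a unit $1$, which has empty support and is fixed by homotheties.
\end{enumerate}
The action, the operation $\sqcup$ and the unit are required to commute with pullbacks and with simplicial operators. Morphisms preserve all of this structure.
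\end{defi}

The one-point presheaf $\mathrm{pt}=\{1\}$ is the initial factorization space.

\subsection{Forests}

By a tree we mean a finite rooted tree with at least one vertex, together with a numbering of its leaves and of the inputs of each vertex. A vertex may have no inputs. Each input of a vertex is either a leaf or an inner edge.

Let $\cE$ be the following symmetric monoidal category. An object is a finite family $x$ of nonnegative integers. A morphism $f\colon x\to y$ is an isomorphism class of forests whose vertices are indexed by $x$ and whose trees are indexed by $y$, the integers recording numbers of inputs and of leaves respectively. Composition substitutes trees for vertices, and the tensor product is disjoint union. Thus $\cE$ is the symmetric monoidal envelope of the colored operad of operads, and an \emph{operad in $\cC$} is a symmetric monoidal functor $\cE\to\cC$.

Let $\cF$ be the category whose objects are forests $f\colon x\to y$, and in which a morphism from $f$ to $f'\colon x'\to y'$ is a factorization
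\[
f=\bigl(x\xrightarrow{\ c\ }x'\xrightarrow{\ f'\ }y'\xrightarrow{\ \kappa\ }y\bigr).
\]
In geometric terms, $f'$ is obtained from $f$ by contracting the inner edges of $c$ and cutting the inner edges of $\kappa$. The set $E(f')$ of inner edges of $f'$ is therefore a subset of $E(f)$. We call the morphism a \emph{cut} if $c$ is an identity. Every forest has a total cut and a total contraction,
\begin{equation}\label{eq:span}
\id_x\longleftarrow f\longrightarrow\id_y .
\end{equation}

Let $\Lambda$ be the poset $\{\times\to\bullet\leftarrow0\}$, and put
\[
L_\times=\Gm,\qquad L_\bullet=\Aa^1,\qquad L_0=\{0\}.
\]
A \emph{state} of a forest $f$ is an element $I\in\Lambda^{E(f)}$. We also write $\times$ and $\bullet$ for the constant states. Let $\tF$ be the category of pairs $(f,I)$. A morphism $(f,I)\to(f',I')$ is a morphism $f\to f'$ such that $I_e=\times$ on every edge which is contracted or cut, and $I_e\le I'_e$ on the other inner edges. Both $\cF$ and $\tF$ are symmetric monoidal under disjoint union.

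\subsection{Labellings}

Fix a factorization space $\Phi$. A \emph{labelling} of $(f,I)$ over $Y$, in simplicial degree $q$, consists of
\begin{itemize}
\item a $q$-simplex $x_v$ of $\Phi(Y)$ for each vertex $v$;
\item a map $g_e(z)=a_e+b_ez$ for each input $e$ of a vertex, where $b_e\in\Gm(Y)$ if $e$ is a leaf and $b_e\in L_{I_e}(Y)$ if $e$ is an inner edge.
\end{itemize}
We define supports $\Sigma_e$, starting from the top of the forest. If $e$ is a leaf, put $\Sigma_e=0$. If $e$ is the output of the vertex $w$, put
\[
\Sigma_e=0\ \cup\ |x_w|\ \cup\bigcup_{e'\in\mathrm{in}(w)}g_{e'}(\Sigma_{e'}).
\]
The labelling is \emph{admissible} if, at every vertex $v$, the supports
\begin{equation}\label{eq:adm}
|x_v|\qquad\text{and}\qquad g_e(\Sigma_e),\quad e\in\mathrm{in}(v),
\end{equation}
are pairwise disjoint. Admissible labellings form a simplicial presheaf $P_\Phi(f,I)$.

For the forest with a single vertex and $n$ inputs we write $P_\Phi(n)$. It parametrizes a point of $C_n$ together with a simplex of $\Phi$ whose support avoids the centers. In particular
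\[
P_{\mathrm{pt}}(n)=C_n,\qquad P_\Phi(0)=\Phi .
\]

\begin{lm}\label{lm:functor}
$P_\Phi$ is a symmetric monoidal functor from $\tF$ to simplicial presheaves, naturally in $\Phi$.
\end{lm}

\begin{proof}
Enlarging the state gives an inclusion. Now let $e$ be an inner edge with $I_e=\times$, which is the output of $w$ and an input of $v$.

To cut $e$, we keep all labels and regard $e$ as a leaf of the lower tree. This replaces $\Sigma_e$ by its subset $0$. No support in \eqref{eq:adm} grows, so admissibility is preserved.

To contract $e$, we label the new vertex by $x_v\sqcup g_ex_w$, and replace $g_{e'}$ by $g_eg_{e'}$ for each $e'\in\mathrm{in}(w)$. The sum is defined because $g_e|x_w|\subset g_e(\Sigma_e)$ is disjoint from $|x_v|$. Since $b_e$ is a unit, $b_eb_{e'}$ lies in the same scheme $\Gm$, $\Aa^1$ or $\{0\}$ as was required of $b_{e'}$. The supports $g_e|x_w|$ and $g_eg_{e'}(\Sigma_{e'})$ are pairwise disjoint, because $g_e$ is an automorphism and the labelling is admissible at $w$. They lie in $g_e(\Sigma_e)$, so they miss the other supports at $v$. The new labelling is therefore admissible at the new vertex. At lower vertices the supports can only shrink, and elsewhere they do not change.

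These operations commute with one another, because composition of affine maps is associative and $\sqcup$ is associative, commutative and equivariant. They are compatible with renumbering. Finally, an admissible labelling of a disjoint union is a pair of admissible labellings.
\end{proof}

\section{The motivic operad}\label{sec:operad}

Put
\[
N_\Phi(f)=\lim_{I\in\Lambda^{E(f)}}M\bigl(P_\Phi(f,I)\bigr)\ \in\ \cC .
\]
By Lemma \ref{lm:cat}(1), this is a symmetric monoidal functor $\cF\to\cC$. A morphism $f\to f'$ acts by restricting the limit to the states which equal $\times$ outside $E(f')$, and then applying Lemma \ref{lm:functor}. We are going to show that $N_\Phi$ inverts cuts.

\subsection{Excision}

Let $E$ be a finite set and $Z$ a presheaf of sets on $\Sm_S$. A subpresheaf of $Z\times\Aa^E$ is called \emph{open} if its pullback to any $Y\in\Sm_S$ is represented by an open subscheme of $Y$. For such a subpresheaf $W$ and $I\in\Lambda^E$, let $W_I$ be the intersection of $W$ with $Z\times\prod_eL_{I_e}$. Put
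\[
\nu(W)=\lim_{I\in\Lambda^E}M(W_I).
\]

\begin{lm}\label{lm:excision}
Suppose that $W\subset Z\times\Aa^E$ is open and contains $Z\times0$. Then the composite
\[
\nu(W)\longrightarrow M(W_\times)\longrightarrow M(Z\times\Gm^E)
\]
is an equivalence.
\end{lm}

\begin{proof}
The composite factors through $\nu(Z\times\Aa^E)$. As the tensor product is exact in each variable,
\[
\nu(Z\times\Aa^E)\simeq M(Z)\otimes\bigotimes_{e\in E}\lim\bigl(M(\Gm)\to M(\Aa^1)\leftarrow M(0)\bigr).
\]
By $\Aa^1$-invariance, this maps by an equivalence to $M(Z\times\Gm^E)$. It remains to show that $\nu(W)\to\nu(Z\times\Aa^E)$ is an equivalence.

Write $Z$ as a colimit of representable presheaves. Colimits of presheaves of spaces are stable under pullback, $M$ preserves colimits, and finite limits in $\cC$ commute with colimits. So we may assume that $Z$ is a smooth scheme. Then $\nu$ is defined on all open subschemes of $Z\times\Aa^E$, and it sends Mayer--Vietoris squares to pushouts.

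Suppose that an open subscheme $V$ is contained in $\{b_e\ne0\}$ for some $e$. Compute $\nu(V)$ by first taking the limit in the coordinate $e$. Each diagram which occurs has the form $A\xrightarrow{\ =\ }A\leftarrow0$, and its limit is zero. Hence $\nu(V)=0$.

By Mayer--Vietoris and induction on the number of pieces, $\nu(V)=0$ for every open $V$ which misses $Z\times0$. Let $V$ be the complement of $Z\times0$. Then $W\cup V=Z\times\Aa^E$ and $\nu(V)=\nu(W\cap V)=0$. The Mayer--Vietoris square of $W$ and $V$ gives the claim.
\end{proof}

\subsection{Construction of the operad and of its algebras}

\begin{prop}\label{prop:segal}
The functor $N_\Phi$ sends cuts to equivalences.
\end{prop}

\begin{proof}
By two-out-of-three it is enough to treat the total cut $f\to\id_x$. Put $E=E(f)$.

Let $Z$ be the simplicial presheaf which parametrizes all the data of a labelling except the $b_e$ for $e\in E$, subject to one condition: at each vertex $v$, the centers $a_e$ with $e\in\mathrm{in}(v)$ are distinct and avoid $|x_v|$. Then
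\[
Z\times\Gm^E=\prod_vP_\Phi(n_v),
\]
where $n_v$ is the number of inputs of $v$. So $M(Z\times\Gm^E)=N_\Phi(\id_x)$.

Since $a_e\in g_e(\Sigma_e)$, the presheaf $W=P_\Phi(f,\bullet)$ is contained in $Z\times\Aa^E$, and $W_I=P_\Phi(f,I)$. In each simplicial degree, $W$ is open, because it is defined by the disjointness of finitely many pairs of supports. If $b_e=0$ for all $e\in E$, then $g_e(\Sigma_e)$ is the section $a_e$ for every input $e$. Thus $W$ contains $Z\times0$.

The map $N_\Phi(f)\to N_\Phi(\id_x)$ is the composite in Lemma \ref{lm:excision}. That lemma shows that it is an equivalence in each simplicial degree. Geometric realization commutes with finite limits in $\cC$, so the proposition follows.
\end{proof}

By Lemma \ref{lm:cat}(2), $N_\Phi$ descends to an operad $\bD_\Phi$ in $\cC$, with
\[
\bD_\Phi(n)=M(P_\Phi(n)).
\]
The composition along a forest $f$ is obtained by applying $N_\Phi$ to \eqref{eq:span} and inverting the left arrow. The construction is functorial in $\Phi$, as one sees by carrying it out in the category of functors from factorization spaces to $\cC$.

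\begin{defi}
We put $\bD_d=\bD_{\mathrm{pt}}$, for the motive functor $\Sigma^\infty_+$ over $\ZZ$.
\end{defi}

This has the terms stated in Theorem \ref{thm:main}(1). Each $P_{\mathrm{pt}}(f,I)$ is an open subscheme of an affine space whose formation commutes with base change. So the pullback of $\bD_d$ to $S$ is the operad $\bD_{\mathrm{pt}}$ constructed over $S$.

\begin{proof}[Proof of Theorem \ref{thm:fact}]
The arity zero part of an operad is an algebra over that operad. Thus $M(\Phi)=\bD_\Phi(0)$ is a $\bD_\Phi$-algebra. Restrict this structure along the map of operads $\bD_{\mathrm{pt}}\to\bD_\Phi$ induced by $\mathrm{pt}\to\Phi$.
\end{proof}

On simplices supported at the origin, the action is given by the expected formula.

\begin{lm}\label{lm:formula}
Let $\Phi_0\subset\Phi$ be a simplicial subpresheaf whose simplices have support contained in $0$. The restriction of the action map to $M(C_n)\otimes M(\Phi_0)^{\otimes n}$ is induced by
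\[
C_n\times\Phi_0^n\to\Phi,\qquad(g_1,\dots,g_n;x_1,\dots,x_n)\mapsto g_1x_1\sqcup\dots\sqcup g_nx_n .
\]
\end{lm}

\begin{proof}
Let $f$ be the tree with a root vertex of arity $n$, and a vertex of arity zero on each of its inputs. Consider labellings which have $1$ at the root vertex, distinct centers, and simplices of $\Phi_0$ at the other vertices. All their supports $\Sigma_e$ equal $0$, so they are admissible whatever the $b_e$ are. They form a subdiagram
\[
\Conf_n(\Aa^d)\times\Phi_0^n\times\prod_eL_{I_e}\ \subset\ P_\Phi(f,I).
\]
By Lemma \ref{lm:excision}, the limit of its motives projects by an equivalence to $M(C_n\times\Phi_0^n)$. We obtain a map $M(C_n\times\Phi_0^n)\to N_\Phi(f)$. Its composite with the total cut is the inclusion into $\bD_\Phi(n)\otimes\bD_\Phi(0)^{\otimes n}$, and its composite with the total contraction is the displayed map.
\end{proof}

\section{Loop spaces as factorization spaces}\label{sec:loops}

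Represent a pointed motivic space by a pointed simplicial Nisnevich sheaf $X$ which is fibrant in the $\Aa^1$-model structure of \cite{MV}. The cofibrations of that model structure are the monomorphisms. So $X$ has three properties: it is a sheaf, it sends immersions of smooth schemes to Kan fibrations, and it sends $\Aa^1$-homotopy equivalences to weak equivalences.

For a support $\Sigma$ over $Y$, let $X_\Sigma(Y)\subset X(\Aa^d_Y)$ consist of the simplices which restrict to the base point outside $\Sigma$. Extension by the base point identifies it with the fiber of the Kan fibration $X(\PP^d_Y)\to X(\PP^d_Y\smallsetminus\Sigma)$. For $\Sigma=0$, the presheaf $X_0$ is $\Omega^d_{\PP^1}X$.

\begin{defi}
A $q$-simplex of $\Phi X(Y)$ is a chain of supports $\Sigma_0\subset\dots\subset\Sigma_q$ over $Y$, together with a $q$-simplex $x$ of $X_{\Sigma_0}(Y)$. Its support is $\Sigma_q$.
\end{defi}

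Homotheties act by moving the supports and transporting $x$. Given two simplices $(\Sigma_\bullet,x)$ and $(\Sigma'_\bullet,x')$ with disjoint supports, their sum is $(\Sigma_\bullet\cup\Sigma'_\bullet,x'')$. Here $x''$ is the unique simplex which agrees with $x$ outside $\Sigma'_0$ and with $x'$ outside $\Sigma_0$; it exists because $X$ is a sheaf. The unit is the base point with empty supports. Thus $\Phi X$ is a factorization space, functorially in $X$.

The constant chains $\Sigma_0=\dots=\Sigma_q=0$ give an inclusion $X_0\subset\Phi X$.

\begin{prop}\label{prop:model}
Every motive functor sends $X_0\to\Phi X$ to an equivalence.
\end{prop}

\begin{proof}
The simplicial set $\Phi X(Y)$ is the Bousfield--Kan homotopy colimit of the $X_\Sigma(Y)$ over the poset of supports. This poset is filtered, and the supports containing $0$ are cofinal in it. So we may replace $\Phi X$ by
\[
F(Y)=\colim_{\Sigma\supset0}X_\Sigma(Y).
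\]

Let $H\subset\PP^d$ be the hyperplane at infinity. For an open $V\subset\PP^d_Y$ containing $H_Y$, write $X(V,H)$ for the fiber of $X(V)\to X(H_Y)$. Define pointed presheaves
\[
A(Y)=X(\PP^d_Y,H),\qquad B(Y)=X(\PP^d_Y\smallsetminus0,H),\qquad G(Y)=\colim_{\Sigma\supset0}X(\PP^d_Y\smallsetminus\Sigma,H).
\]
Filtered colimits preserve fiber sequences. So we have sectionwise fiber sequences
\[
X_0\to A\to B,\qquad F\to A\to G,
\]
and $A\to G$ factors through $B$.

Use homogeneous coordinates $[z_0:z]$ with $H=\{z_0=0\}$, and consider
\[
\sigma\colon(\PP^d\smallsetminus0)\times\Aa^1\to\PP^d\smallsetminus0,\qquad([z_0:z],s)\mapsto[sz_0:z].
\]
This is an $\Aa^1$-deformation retraction onto $H$, so $B$ is sectionwise contractible. Two things follow. First, $X_0\to A$ is a sectionwise equivalence. Second, $A\to G$ is null as a map of pointed presheaves of spaces, so that
\[
F\simeq A\times\Omega G\qquad\text{over }A .
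\]
Here $\Omega$ is the ordinary sectionwise loop space. It now suffices to show that $M(\Omega G)$ is the unit of $\cC$.

Let $\Sigma\supset0$ be a support over $Y$. Let $\Sigma'$ be the image of $\Sigma\times\Aa^1$ under $(z,s)\mapsto(sz,s)$. It is a support over $Y\times\Aa^1$ which contains $0$, and $\sigma$ maps the complement of $\Sigma'$ into the complement of $\Sigma$. Pullback along $\sigma$ therefore defines a natural pointed map
\[
G(Y)\to G(Y\times\Aa^1).
\]
At $s=1$ it is the identity. At $s=0$ it factors through restriction to $H$, so it is constant at the base point. Thus $G$ has a pointed $\Aa^1$-contraction, and so does $\Omega G$. By $\Aa^1$-invariance, $M(\Omega G)$ is the unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Theorem \ref{thm:fact} and Proposition \ref{prop:model},
\[
\Sigma^\infty_+\Omega^d_{\PP^1}X\simeq\Sigma^\infty_+\Phi X
\]
is a $\bD_d$-algebra, functorially in the fibrant sheaf $X$. Motivic equivalences of fibrant sheaves induce equivalences of these algebras. So the functor descends to the $\infty$-category of pointed motivic spaces.

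By Lemma \ref{lm:formula}, the $n$-ary structure map is induced by $(g;x)\mapsto g_1x_1\sqcup\dots\sqcup g_nx_n$ on $C_n\times X_0^n$. We identify its target with $\Omega^d_{\PP^1}X$ through the equivalence $X_0\to A=\underline{\Map}_*(\PP^d/\PP^{d-1},X)$. With this identification it is the map $\mu_n$.
\end{proof}

\section{Realizations and formality}\label{sec:real}

\subsection{The Betti realization}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The Betti realization of $\bD_d$ is the operad attached to the motive functor $Y\mapsto\Sigma^\infty_+Y(\CC)$.

Let $Q(f,I)$ be the space of complex labellings of $(f,I)$, for $\Phi=\mathrm{pt}$, with the following property. At each vertex, the closed balls with centers $a_e$ and radii $|b_e|$ are disjoint and lie in the closed unit ball. Radius zero is allowed when the state allows it. By induction from the top of the forest, each $\Sigma_e$ lies in the unit ball. So such a labelling is admissible. Cuts and contractions preserve the property, so $Q$ is a symmetric monoidal subfunctor of $P_{\mathrm{pt}}(-)(\CC)$ on $\tF$. Put
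\[
N_Q(f)=\lim_I\Sigma^\infty_+Q(f,I).
\]

Changing one coordinate of $I$ from $0$ to $\bullet$ gives a homotopy equivalence of the spaces $Q(f,I)$, as one sees by scaling the corresponding $b_e$ to zero. Taking the limit one coordinate at a time, we find that the projection
\[
N_Q(f)\longrightarrow\Sigma^\infty_+Q(f,\times)=\Sigma^\infty_+\prod_v\FLD_d(n_v)
\]
is an equivalence. It is symmetric monoidal and natural in $f$, by Lemma \ref{lm:cat}(1). On the right, cuts act as identities and contractions act by the composition of $\FLD_d$. Hence $N_Q$ inverts cuts and descends to the operad $\Sigma^\infty_+\FLD_d$.

The inclusion of $Q$ now gives a map of operads from $\Sigma^\infty_+\FLD_d$ to the Betti realization of $\bD_d$. In arity $n$ it is induced by the homotopy equivalence $\FLD_d(n)\subset C_n(\CC)$.
\end{proof}

\subsection{De Rham cohomology}\label{sec:dR}

Let $d=1$, and let $k$ have characteristic zero. For a smooth $k$-variety $Y$, the complex $R\Gamma_{dR}(Y)$ carries Deligne's Hodge filtration \cite{Del}, defined by logarithmic forms on a good compactification. This gives a contravariant symmetric monoidal functor to the filtered derived category $\mathrm{DF}(k)$; see \cite{CH} for the $\infty$-categorical formulation.

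Morphisms of mixed Hodge structures are strict. So Mayer--Vietoris and $\Aa^1$-invariance hold in $\mathrm{DF}(k)$, and the dual of this functor is a motive functor. Forgetting the filtration gives the motive functor $C^{dR}_*$. The latter satisfies Nisnevich descent, so it is defined on motivic spaces.

\begin{proof}[Proof of Theorem \ref{thm:dR}]
Let $k\langle q\rangle\in\mathrm{DF}(k)$ be a copy of $k$ placed in cohomological degree $q$ and filtration degree $q$. By Arnold's theorem \cite{Arn}, $H^*_{dR}(C_n)$ is generated by the logarithmic forms $d\log(a_i-a_j)$ and $d\log b_j$. Hence $R\Gamma_{dR}(C_n)$ is a finite sum of objects $k\langle q\rangle$. This is the property that \cite{V2} expresses as proper acyclicity.

Let $\mathcal P\subset\mathrm{DF}(k)$ be the full subcategory of such sums. It is closed under tensor products. The space $\Map(k\langle q\rangle,k\langle q'\rangle)$ is contractible if $q'<q$, because of the filtrations. It is contractible if $q'>q$, because of the cohomological degrees. It is the discrete set $k$ if $q'=q$.

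Consider the symmetric monoidal functor which gives a finite-dimensional graded vector space the zero differential and the filtration by degree. By the preceding paragraph it is an equivalence onto $\mathcal P$, with inverse $H^*$. So the forgetful functor $\mathcal P\to D(k)$ is canonically equivalent to $H^*$, as a symmetric monoidal functor.

The dual of the filtered realization of $\bD_1$ is a cooperad in $\mathcal P$. It follows that the de Rham realization of $\bD_1$ is canonically equivalent to its homology operad.

To identify this homology operad we may take $k=\QQ$. The Betti--de Rham comparison and Theorem \ref{thm:main}(2) identify the cooperad $H^*_{dR}(C_\bullet)\otimes\CC$ with $H^*(\FLD,\CC)$. They carry $H^q_{dR}(C_n)$ onto $(2\pi i)^qH^q(\FLD(n),\QQ)$. Dividing by $(2\pi i)^q$ in degree $q$ is an automorphism of the cooperad. So the homology operad is $\BV$.

The last assertion follows by applying $C^{dR}_*$ to the algebra of Theorem \ref{thm:main}(3).
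\end{proof}

\subsection{Why the result must be stable}

The following observation is close to the remark, made in \cite{DPP}, that a tangential base point is not an ordinary morphism.

\begin{prop}\label{prop:nogo}
Let $d=1$ and $k\subset\CC$. No morphism $C_2\times C_2\to C_3$ in the unstable motivic homotopy category of $k$ realizes to the composition $\circ_1$ of $\FLD$.
\end{prop}

\begin{proof}
Compose such a morphism with
\[
\lambda=\frac{a_2-a_1}{a_3-a_1}\colon C_3\to\PP^1\smallsetminus\{0,1,\infty\}.
\]
The target is $\Aa^1$-rigid, so the composite is represented by a morphism of schemes \cite{MV}. This morphism is a function $u$ on $C_2\times C_2\cong\Aa^2\times\Gm^6$ such that $u$ and $1-u$ are both units. Units on this variety are scalar multiples of monomials, so $u$ is constant.

But the composite of $\circ_1$ with $\lambda$, viewed as a map to $\CC^\times$, is homotopic to $b_1(a'_2-a'_1)/(a_2-a_1)$. Here the primes refer to the inserted configuration. This map is not null-homotopic.
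\end{proof}

\section{Applications and extensions}\label{sec:appl}

\subsection{Hilbert schemes and rational functions}

Theorem \ref{thm:fact} applies directly to some classical moduli spaces.

Let $\mathrm{Hilb}(\Aa^d)$ be the presheaf on $\Sm_S$ of closed subschemes of $\Aa^d_Y$ which are finite and flat over $Y$. The support of a subscheme is its underlying set, and $\sqcup$ is the union.

Let $\mathrm{Rat}$ be the presheaf of pointed rational functions $p/r$, where $r$ is monic, $\deg p<\deg r$, and the resultant of $p$ and $r$ is invertible. The support is the zero set of $r$. Homotheties act by $\varphi\mapsto\varphi\circ g^{-1}$, and $\sqcup$ is the sum of functions.

Both are factorization spaces.

\begin{cor}
Over any base $S$ as above, $\Sigma^\infty_+\mathrm{Hilb}(\Aa^d)$ is a $\bD_d$-algebra and $\Sigma^\infty_+\mathrm{Rat}$ is a $\bD_1$-algebra. Over a field of characteristic zero, $C^{dR}_*(\mathrm{Rat})$ is canonically a homotopy $\BV$-algebra.
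\end{cor}

\subsection{Galois actions}

Let $k\subset\CC$. \'Etale chains of $Y_{\bar k}$ with coefficients in $\ZZ/m$, with their Galois action, form a motive functor. By Artin's comparison theorem and Theorem \ref{thm:main}(2), we obtain an action of $\mathrm{Gal}(\bar k/k)$ on the operad $C_*(\FLD_d,\ZZ/m)$. By Theorem \ref{thm:main}(3), the \'etale chains of every $d$-fold $\PP^1$-loop space over $k$ form a Galois-equivariant algebra over it. So the arithmetic symmetries of the operad are compatible with its action on loop spaces.

\subsection{Questions}

We close with two things that this paper does not prove.

The limits defining $N_\Phi$ are formed in a stable category, and we have not constructed diagonal maps on them. This prevents us from removing the framings by taking a fiber, as is done in \cite{V2}.

\begin{question}
Is $\bD_d$ an operad of cocommutative coalgebras, with the actions above given by coalgebra maps? If so, does it have an unframed version?
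\end{question}

The de Rham realization of $\bD_1$ and that of Vaintrob's logarithmic operad are both canonically equivalent to $\BV$, and their Betti realizations are both $\FLD$. We have not compared the two operads before realization.

\begin{question}
Is $\bD_1$ equivalent, as an operad of motives over $\ZZ$, to the motive of the operad of framed little curves of \cite{V2}?
\end{question}

\section{Appendix}

\begin{lm}\label{lm:cat}
Let $\cC$ be a stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable.
\begin{enumerate}
\item Let $G\colon\tF\to\cC$ be symmetric monoidal. Then $N(f)=\lim_{I\in\Lambda^{E(f)}}G(f,I)$ is a symmetric monoidal functor $\cF\to\cC$, and the projection $N(f)\to G(f,\times)$ is a symmetric monoidal transformation. This construction is natural in $G$ and commutes with exact symmetric monoidal functors of $\cC$.
\item Let $\mathrm{src}\colon\cF\to\cE$ send $f\colon x\to y$ to $x$. Composition with $\mathrm{src}$ identifies operads in $\cC$ with symmetric monoidal functors $\cF\to\cC$ which invert cuts.
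\end{enumerate}
\end{lm}

\begin{proof}
(1) The projection $\pi\colon\tF\to\cF$ is symmetric monoidal. It is a cartesian fibration with fibers $\Lambda^{E(f)}$, and the transport functor along $f\to f'$ extends a state by $\times$.

Pass to opposite categories, and embed $\cC^{op}$ in $\mathcal D=\mathrm{Ind}(\cC^{op})$, enlarging the universe if necessary. The embedding is symmetric monoidal and exact, and the tensor product of $\mathcal D$ preserves colimits in each variable.

Left Kan extension along $\pi^{op}$ is symmetric monoidal for Day convolution, and commutative algebras for Day convolution are lax symmetric monoidal functors \cite[\S2.2.6, \S4.8.1]{HA}. So the left Kan extension of $G^{op}$ is lax symmetric monoidal, and the unit of the adjunction is a monoidal transformation.

Since $\pi^{op}$ is a cocartesian fibration, this Kan extension is computed by colimits over the fibers. These colimits are finite. So the extension takes values in $\cC^{op}$, and it is $N^{op}$. Its structure maps are the canonical maps
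\[
\lim_{(I,I')}G(f,I)\otimes G(f',I')\longleftrightarrow\lim_IG(f,I)\otimes\lim_{I'}G(f',I'),
\]
which are equivalences by exactness of the tensor product. The empty forest has a single state, so the unit is preserved too.

Restricting the unit transformation along the symmetric monoidal section $f\mapsto(f,\times)$ gives the projection. Naturality is clear, because only finite limits are involved.

(2) The functor $\mathrm{src}$ is symmetric monoidal. It is a cartesian fibration: for $c\colon x\to x'$ and $f'\colon x'\to y'$, the contraction $f'c\to f'$ is a cartesian lift of $c$. The morphisms in the fiber over $x$ are the cuts, and $\id_x$ is a terminal object of this fiber.

A cartesian fibration with weakly contractible fibers is a localization at the morphisms lying in its fibers \cite[Proposition 7.1.12]{Cis}. Thus $\cE\simeq\cF[\mathrm{cuts}^{-1}]$. Cuts are closed under disjoint union, so this localization is symmetric monoidal and has the corresponding universal property \cite[Proposition 4.1.7.4]{HA}.
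\end{proof}

\end{document}
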